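\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Special value conjectures and abelian extensions]{Reduction of equivariant special value conjectures to abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $p$-part of the non-commutative equivariant Tamagawa number conjecture, for an arbitrary motive and a Galois extension $L/K$ of number fields, follows from the conjecture for abelian extensions of the subfields of $L$, provided that $p$ is odd and divides no ramification index of $L/K$. With no condition on $p$ or on $L/K$, it follows from the conjecture for abelian-by-cyclic extensions.
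\end{abstract}
\maketitle

\section{Introduction}

In \cite{FM20} Flach and Morin show that, granting the functional equation, their conjecture \cite{FM18} on the Zeta function of a $d$-dimensional arithmetic scheme holds at $s=n$ if and only if it holds at $s=d-n$. Their conjecture is designed to agree with the Tamagawa number conjecture. The latter has a refinement due to Burns and Flach \cite{BF}, which takes into account the action of the Galois group $G$ of an extension $L/K$. For non-abelian $G$ it predicts congruences between the $L$-values twisted by Artin representations of different dimensions.

In this article we prove implications of another kind between special value conjectures. We show that, under a mild condition on ramification, the non-abelian congruences are consequences of the abelian ones, for every motive and every finite group $G$. We do not prove a new instance of the conjectures of \cite{FM18} or \cite{BF} outright. The implications, collected in Thm.~\ref{thm:etnc}, come from an unconditional statement about absolute Galois groups, Thm.~\ref{thm:main}.

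\subsection{Non-commutative congruences}
The $p$-part of the conjecture for $L/K$ asserts the vanishing of a class in the relative $K$-group $K_0(\bz_p[G],\bc_p)$. If $G$ has abelian Sylow $p$-subgroups, such a class is detected on the abelian subquotients of $G$, by \cite[Prop.~9]{GRW}. For general $G$ it is not, as is stressed in \cite{JN}. What is missing is a list of congruences between elements of commutative group rings. These were worked out by Kato \cite{Kat}, Ritter and Weiss \cite{RW} and Kakde \cite{Kak} with the integral logarithm of Oliver and Taylor. For the Zeta functions of totally real fields the congruences were then verified by means of Hilbert modular forms.

We use the same logarithm, and the principle, familiar from these works, that free orbits do not contribute to such congruences. The difference is that we do not stay inside $G$: we use all abelian extensions of the intermediate fields, with arbitrary conductor. Here is the simplest example. Let $G$ be non-abelian of order $p^3$ and exponent $p$, with centre $Z$, and put $F=L^Z$. By class field theory, an element of $G_F^\ab$ with non-trivial stabilizer in $G/Z$ is a transfer, so that its image in $Z$ is trivial. An invariant $\bz_p$-valued measure on $G_F^\ab$ therefore has mass divisible by $p^2$ above each non-trivial element of $Z$. This congruence is not implied by integrality on the abelian subquotients of $G$.

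Passing to the limit over all extensions is not a new idea. Fukaya and Kato use it to remove $SK_1$ \cite{FK}, and in the commutative theory it is central to \cite{BBDS} and \cite{DKS}.

\subsection{Statement of the results}
Fix a prime $p$ and a number field $K$.

\begin{defn}
A \emph{compatible family} over $K$ is an element
$$x=(x_{L/K})_L\in\varprojlim_L K_0(\bz_p[\Gal(L/K)],\bc_p),$$
where $L/K$ runs through the finite Galois extensions in $\overline K$. For a Galois extension $F'/F$ of number fields containing $K$, we define $x_{F'/F}$ by choosing $L\supseteq F'$, restricting $x_{L/K}$ to $\Gal(L/F)$ and passing to the quotient $\Gal(F'/F)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $x$ be a compatible family over $K$ and let $L/K$ be a finite Galois extension with group $G$. Let $p^a$ be the order of a Sylow $p$-subgroup of $G$ and put $N=(a+1)(a+2)/2$. In a) and b) assume that $\sqrt{-1}\in K$ if $p=2$.
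\begin{itemize}
\item[a)] Suppose that $x_{F'/F}=0$ for every abelian extension $F'/F$ with $K\subseteq F\subseteq L$. Suppose that every finite place $w|v$ of $L/K$ whose ramification index is divisible by $p$ satisfies
\begin{equation}\label{local}
\mu_p\not\subset L_w\quad\text{or}\quad\mu_{p^N}\subset K_v.
\end{equation}
Then $x_{L/K}=0$.
\item[b)] Suppose that $x_{F'/F}=0$ for every abelian extension $F'/F$ with $K\subseteq F$, and that the decomposition groups of $L/K$ have abelian Sylow $p$-subgroups. Then $p\cdot x_{L/K}=0$.
\item[c)] Suppose that $x_{F''/F}=0$ for every Galois extension $F''/F$ with $K\subseteq F$ which has an intermediate field $F'\subseteq L$ such that $F'/F$ is cyclic and $F''/F'$ is abelian. Then $x_{L/K}=0$.
\end{itemize}
\end{thm}

Neither the local condition in a) nor the factor $p$ in b) can be omitted, see Prop.~\ref{sharp}.

Let now $M$ be a motive over $K$. Burns and Flach define classes
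$$T\Omega(M,L/K):=T\Omega(h^0(\Spec L)\otimes M,\bz[G])\in K_0(\bz[G],\br)$$
and conjecture that they vanish \cite[Conj.~4]{BF}. We assume that these classes are defined for all $L$. This is no condition if $M=\bq(n)$; in general it amounts to the standing assumptions of \cite{BF}. The $p$-part of the conjecture is the vanishing of the image in $K_0(\bz_p[G],\bc_p)$ for every isomorphism $\bc\simeq\bc_p$. By \cite[Thm.~4.1, Prop.~4.1]{BF} these images form a compatible family, whose member at $F'/F$ is the class attached to $M_F$ and $F'/F$. Hence Thm.~\ref{thm:main} gives

\begin{thm}\label{thm:etnc}
Let $M$ be as above and let $L/K$ be a finite Galois extension.
\begin{itemize}
\item[a)] Assume that $p$ is odd or $\sqrt{-1}\in K$, and that $L/K$ satisfies the local condition of Thm.~\ref{thm:main} a). If the $p$-part of the equivariant Tamagawa number conjecture for $M$ holds for all abelian extensions of all fields between $K$ and $L$, then it holds for $L/K$.
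\item[b)] If the equivariant Tamagawa number conjecture for $M$ holds for all abelian-by-cyclic extensions of all fields between $K$ and $L$, then it holds for $L/K$.
\end{itemize}
\end{thm}

For odd $p$, part a) applies to unramified extensions, to the Galois closure over $\bq$ of any field with squarefree discriminant, and to every extension with group $G$ of a field containing $\mu_{p^N}$. The same conclusions hold for the classes $T\Omega^{\mathrm{loc}}$ of \cite[\S5]{BF}, which have the same functorial properties and whose vanishing expresses the compatibility of the equivariant conjecture with the functional equation.

\subsection{Outline}
Section \ref{sec:det} reduces the problem to $p$-groups and translates it into the integrality of a distribution on conjugacy classes. Lemma \ref{descent} shows that only the classes with large centralizer matter. Section \ref{sec:ext} treats these classes for an extension of a finite $p$-group by an abelian group. Section \ref{sec:cft} supplies the class field theory. In section \ref{sec:main} we prove Thm.~\ref{thm:main} and give a counterexample.

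\section{Determinants and the integral logarithm}\label{sec:det}

\subsection{Notations}
For a profinite group $\Pi$ let $R(\Pi)$ be the ring of virtual $\overline\bq_p$-characters with open kernel. For $f\in\Hom(R(\Pi),\bc_p^\times)$ and an open subgroup $U$ we put
$$f_U(\chi):=f(\Ind_U^\Pi\chi),\qquad \chi\in R(U).$$
Commutator subgroups are closed, and $Z(g)$ is the centralizer of $g$. We shall use that for $U$ open and normal, the composite of the natural map $U^\ab\to\Pi^\ab$ with the transfer $\Pi^\ab\to U^\ab$ is the norm for the action of $\Pi/U$.

Let $\co$ be the ring of integers of a finite unramified extension of $\bq_p$, with Frobenius $\sigma$. If $Q$ is a finite group, a unit $u\in\co[Q]^\times$ defines the homomorphism $\Det(u):\chi\mapsto\det\rho_\chi(u)$ on $R(Q)$. The group $\Det(\co[Q]^\times)$ is compact. Since $\co[Q]$ is semilocal, it contains the determinants of all invertible matrices over $\co[Q]$. These groups are preserved by $f\mapsto f_U$ and by passage to quotients of $Q$.

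\begin{defn}
We say that $f$ is \emph{integral} (over $\co$) on a quotient $U/U'$ of an open subgroup $U$ if, for every finite quotient $Q$ of $U/U'$, the restriction of $f_U$ to $R(Q)$ lies in $\Det(\co[Q]^\times)$.
\end{defn}

The localization sequence gives the usual description
$$K_0(\bz_p[Q],\bc_p)\simeq\Hom(R(Q),\bc_p^\times)/\Det(\bz_p[Q]^\times),$$
in which restriction to a subgroup $U$ is $f\mapsto f_U$. By compactness a compatible family $x$ is represented by a single $f\in\Hom(R(G_K),\bc_p^\times)$. Then $x_{F'/F}=0$ if and only if $f$ is integral over $\bz_p$ on $\Gal(F'/F)$.

\subsection{Reduction to $p$-groups}
The next lemma is essentially \cite[Prop.~9]{GRW}. We include a proof; its first step follows \cite[\S1]{De}.

\begin{lem}\label{elementary}
Let $G$ be a finite group, $m$ the prime-to-$p$ part of $|G|$, and $\co=\bz_p[\mu_m]$. Let $f\in\Hom(R(G),\bc_p^\times)$ be integral over $\bz_p$ on all abelian subquotients. Assume that for every subgroup $C\times P$, with $C$ cyclic of order prime to $p$ and $P$ a $p$-group, and every linear character $\psi$ of $C$, the map $\rho\mapsto f_{C\times P}(\psi\rho)$ lies in $\Det(\co[P]^\times)$. Then $f\in\Det(\bz_p[G]^\times)$.
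\end{lem}

\begin{proof}
By Brauer induction $f$ takes values in $\overline\bz_p^\times$ and commutes with $G_{\bq_p}$.

The ideal of virtual characters vanishing on the $p$-regular elements is spanned by the $\Ind(\chi\theta-\theta)$, where $\chi,\theta$ are linear characters of a subgroup and $\chi$ has $p$-power order. Indeed, by Brauer induction one may assume that $G$ is nilpotent, and then that $G$ is a $p$-group. In that case every irreducible character is monomial, and for $U'$ of index $p$ in $U$ one has $\Ind_{U'}^U1-p=\sum_\eta(\eta-1)$, with $\eta$ running through the characters of $U/U'$.

It follows that the reduction of $f$ is a Galois equivariant function on the simple $\overline\bF_p[G]$-modules. It is therefore the determinant of a unit of $\bF_p[G]$. After dividing $f$ by an element of $\Det(\bz_p[G]^\times)$ we may assume that its values are principal units.

By the Witt--Berman theorem \cite[\S12.6]{Se} we can write $m=\sum_i\pm\Ind_{H_i}^G\xi_i$, where $H_i=C_i\times P_i$ is as in the statement and $\xi_i$ is the character of a representation $r_i:H_i\to GL_{n_i}(\co)$. As $\co[H_i]=\prod_\psi\co[P_i]$, we have $f_{H_i}=\Det(u_i)$ with $u_i\in\co[H_i]^\times$. The map $\chi\mapsto f_{H_i}(\xi_i\cdot\chi|_{H_i})$ is the determinant of the image of $u_i$ under $\co[H_i]\to M_{n_i}(\co[G])$, $h\mapsto r_i(h)h$. Hence $f^m\in\Det(\co[G]^\times)$. Taylor's fixed point theorem \cite[Ch.~8]{Ta} says that the $G_{\bq_p}$-equivariant elements of this group form $\Det(\bz_p[G]^\times)$. Finally, $f$ is a limit of powers of $f^m$.
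\end{proof}

\subsection{The distribution attached to $f$}
In the rest of this section $\Pi$ is a pro-$p$ group, and $f:R(\Pi)\to\overline\bz_p^\times$ is a homomorphism commuting with $\Gal(\overline\bq_p/\co[1/p])$. Let $\Cl(\Pi)$ be the ring of locally constant class functions $\Pi\to\bz_p$. The $\overline\bq_p$-linear extension of $\log f$ maps $\Cl(\Pi)$ to $\co[1/p]$. For $\varphi\in\Cl(\Pi)$ put $\Psi\varphi(g)=\varphi(g^p)$ and
$$m_f(\varphi):=\log f(\varphi)-\tfrac1p\,\sigma\bigl(\log f(\Psi\varphi)\bigr).$$
We call $\varphi$ \emph{good} if $m_f(\varphi)\in\co$. For functions on an open subgroup $U$ this word refers to $f_U$. The good functions form a $\bz_p$-module, and goodness is not affected by inflation.

Let $Q$ be a finite $p$-group and $\mathcal C$ its set of conjugacy classes. For $\Pi=Q$ put $\Gamma(f)=\sum_{c\in\mathcal C}m_f(1_c)\,c$. If $f=\Det(u)$ this is the integral logarithm of $u$. We need the following results, see \cite[Thms.~6.2, 6.6, 7.3]{Ol}.

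\begin{thm}[Oliver, Taylor, Wall]\label{OTW}\
\begin{itemize}
\item[a)] $\Gamma$ maps $\Det(\co[Q]^\times)$ onto the kernel of
$$\omega:\co[\mathcal C]\to\langle\epsilon\rangle\times Q^\ab,\qquad\sum a_gg\mapsto\prod(\epsilon g)^{\mathrm{Tr}(a_g)},\qquad\epsilon=(-1)^{p-1}.$$
\item[b)] The torsion elements of $\Det(\co[Q]^\times)$ are the $\Det(\zeta g)$, with $g\in Q$ and $\zeta\in\co$ a root of unity.
\end{itemize}
\end{thm}

\begin{prop}\label{criterion}
Let $\Pi=Q$ be finite. If $f$ is integral on $Q$, every $\varphi\in\Cl(Q)$ is good. Conversely, assume that every $\varphi\in\Cl(Q)$ is good and that $f$ is integral on $Q^\ab$. Then $f=\Det(u)\cdot t$, where $u\in\co[Q]^\times$ and $t$ has finite order and is trivial on the linear characters.
\end{prop}

\begin{proof}
The first assertion is contained in Thm.~\ref{OTW} a). For the second, $\omega$ factors through $\co[Q^\ab]$, so $\omega(\Gamma(f))=1$ and $\Gamma(f)=\Gamma(\Det u)$ for some $u$. Put $t=f/\Det(u)$. Since $m_t=0$, the functional $\log t$ vanishes on constant functions, and it vanishes on $\varphi$ as soon as it vanishes on $\Psi\varphi$. As $\Psi^k\varphi$ is constant for large $k$, we get $\log t=0$. By Thm.~\ref{OTW} b) applied to $Q^\ab$, we can multiply $u$ by some $\zeta g$ to make $t$ trivial on the linear characters.
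\end{proof}

\begin{lem}\label{roots}
Let $Q$ be a finite $p$-group and $A$ a normal subgroup. Let $t\in\Hom(R(Q),\bc_p^\times)$ be of finite order, trivial on the linear characters, and integral on $U^\ab$ for all $U\supseteq A$. Then for each $U\supseteq A$ there are $\zeta_U\in\co$ and $b_U\in U^\ab$ with $\zeta_U^p=1$, $b_U^p=1$ and
$$t_U(\chi)=\zeta_U\,\chi(b_U)\quad\text{for all linear characters $\chi$ of $U$.}$$
If every $b_U$ has trivial image in $(U/A)^\ab$, then $t$ is trivial on $R(Q/A)$.
\end{lem}

\begin{proof}
By Thm.~\ref{OTW} b) the formula holds for a unique pair $(\zeta_U,b_U)$, and this pair is trivial for $U=Q$. We descend from $U$ to a subgroup $U'\supseteq A$ of index $p$. The identity $\Ind_{U'}^U(\chi|_{U'})=\sum_\eta\chi\eta$ shows that $b_{U'}$ maps to $b_U^p=1$ in $U^\ab$, and that
$$\zeta_{U'}=\zeta_U^p\prod_\eta\eta(b_U)=\prod_\eta\eta(b_U).$$
In particular $\zeta_{U'}^p=1$. Conjugate characters have the same induction, so $b_{U'}$ is fixed by $U$. Applying the transfer we find $b_{U'}^p=1$. Under the last hypothesis all $\zeta_U$ are equal to $1$, so $t$ is trivial on the monomial characters of $Q/A$.
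\end{proof}

\subsection{Descent to subgroups}

\begin{lem}\label{induction}
Let $U\subseteq\Pi$ be open and $\varphi\in\Cl(U)$. Assume that every $h\in\Pi$ with $h^p\in\mathrm{supp}(\varphi)$ lies in $U$. If $\varphi$ is good, so is $\Ind_U^\Pi\varphi$.
\end{lem}

\begin{proof}
The assumption says that $\Psi$ commutes with extension by zero on $\varphi$. Hence $\Psi\Ind\varphi=\Ind\Psi\varphi$ and $m_f(\Ind\varphi)=m_{f_U}(\varphi)$.
\end{proof}

For an open normal subgroup $A$ of $\Pi$ we put
$$\Sigma(\Pi,A):=\{g\in\Pi\mid Z(g)A=\Pi\}.$$

\begin{lem}\label{descent}
The set $\Sigma(\Pi,A)$ is closed. Every $\varphi\in\Cl(\Pi)$ vanishing on it is a finite sum of functions $\Ind_U^\Pi\varphi'$, where $U\supseteq A$ has index $p$, and $\varphi'\in\Cl(U)$ has support in $\mathrm{supp}(\varphi)$ and satisfies the assumption of Lemma \ref{induction}.
\end{lem}

\begin{proof}
Let $g\notin\Sigma(\Pi,A)$ and choose a normal subgroup $U\supseteq Z(g)A$ of index $p$. The group $\Pi/U$ acts on the profinite space of conjugacy classes of $U$, and the class of $g$ has trivial stabilizer. So $g$ has an open and closed neighbourhood $Y\subseteq U$, stable under $U$-conjugation, whose $p$ translates under $\Pi/U$ are disjoint. The centralizer of any element of $Y$ lies in $U$. Hence $Y$ does not meet $\Sigma(\Pi,A)$, and $h^p\in Y$ implies $h\in U$.

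Let $X$ be the union of the translates of $Y$. A function $\varphi_1\in\Cl(\Pi)$ with support in $X$ equals $\Ind_U^\Pi(\varphi_11_Y)$. Now cover the compact set $\mathrm{supp}(\varphi)$ by finitely many such sets $X_i$, and take for $\varphi_1$ the product of $\varphi$ with the characteristic function of $X_i\setminus\bigcup_{j<i}X_j$.
\end{proof}

\section{Extensions of a $p$-group by an abelian group}\label{sec:ext}

Throughout this section
$$1\to A\to W\to P\to1$$
is an extension of a group $P$ of order $p^a$ by an abelian pro-$p$ group $A$, and $N=(a+1)(a+2)/2$. We write $\bar g$ for the image in $P$ of $g\in W$. For a subgroup $H\subseteq P$ let $W_H$ be its inverse image and put $A_H:=W_H^\ab$.

Let $f\in\Hom(R(W),\bc_p^\times)$ be integral on all the $A_H$. Every irreducible character of $W$ is induced from a linear character of some $W_H$ \cite[Thm.~6.22]{Is}. So $f$ is Galois equivariant over $\co[1/p]$ with values in $\overline\bz_p^\times$, and section \ref{sec:det} applies. By Prop.~\ref{criterion}, a function in $\Cl(W_H)$ which factors through $A_H$ is good.

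\subsection{Lifting torsion elements}

\begin{prop}\label{propA}
Assume that
\begin{itemize}
\item[$\mathbf{(T)}$] for every $H\subseteq P$ and every $k\geq0$ with $p^k|H|\leq p^N$, each element of $A_H[p^k]$ is the image of an element of $A$ killed by $p^k|H|$.
\end{itemize}
Then $f$ is integral on $P$.
\end{prop}

\begin{proof}
Put $n_j=j(j+1)/2$. We first show by induction on $j$ that
\begin{equation}\label{claimA}
\text{if $|H|=p^j$, every $\varphi\in\Cl(W_H/A[p^{n_j}])$ is good.}
\end{equation}
For $j=0$ the group $W_H=A$ is abelian. Let $j>0$ and put $n=n_{j-1}$, $\Pi=W_H/A[p^n]$ and $\Sigma=\Sigma(\Pi,A/A[p^n])$. We view $\varphi$ as a function on $\Pi$, and claim that it is constant on the fibres of $\Sigma\to\Pi^\ab$.

Let $g,g'\in W_H$ represent two elements of $\Sigma$ with the same image in $\Pi^\ab$. Then $\bar g$ and $\bar g'$ are central in $H$. Let $V$ be any central subgroup of $H$ containing both, and let $y\in A_V$ be the class of $g'^{-1}g$. By definition of $\Sigma$, the classes of $g$ and $g'$ in $A_V$ are fixed by $H$ modulo the image of $A[p^n]$. Hence $y^{p^n}$ is fixed by $H$. Moreover $y^{p^n}$ has trivial image in $A_H$. Applying the transfer $A_H\to A_V$ we obtain
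$$y^{p^n[H:V]}=1.$$
Since $p^n[H:V]\cdot|V|=p^{n_j}$, condition $\mathbf{(T)}$ shows that $y$ is the image of some $s\in A[p^{n_j}]$.

Taking for $V$ the centre of $H$, we deduce that $y$ has trivial image in $V$, that is, $\bar g=\bar g'$. We may therefore take $V=\langle\bar g\rangle$. The commutator subgroup of $W_V$ is then $\{[g,b]\mid b\in A\}$, so every element with the same image as $g$ in $A_V$ is conjugate to $g$. In particular $g's$ is conjugate to $g$, and $\varphi(g)=\varphi(g's)=\varphi(g')$. This proves the claim.

As $\Sigma$ is compact, $\varphi|_\Sigma$ comes from a locally constant function on a closed subset of $\Pi^\ab$. Extend it to some $\varphi_0\in\Cl(\Pi^\ab)$. The function $\varphi_0$ is good. The function $\varphi-\varphi_0$ vanishes on $\Sigma$, so it is good by Lemmas \ref{descent} and \ref{induction} and the induction hypothesis. This proves (\ref{claimA}).

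Put $W'=W/A[p^{n_a}]$ and let $W'_H$ be the image of $W_H$. An element of $(W'_H)^\ab[p]$ lifts to $A_H[p^{n_a+1}]$. Since $n_a+1+a=N$, it has trivial image in $H^\ab$ by $\mathbf{(T)}$. By compactness $W'\to P$ factors through a finite quotient $Q$ of $W'$ such that $Q_H^\ab[p]\to H^\ab$ is trivial for all $H$, where $Q_H$ is the image of $W_H$. By (\ref{claimA}) and Prop.~\ref{criterion} we have $f=\Det(u)\cdot t$ on $R(Q)$, and $t$ is integral on every $Q_H^\ab$. By Lemma \ref{roots}, $t$ is trivial on $R(P)$.
\end{proof}

\subsection{Galois descent}

\begin{prop}\label{propB}
Assume that
\begin{itemize}
\item[$\mathbf{(D)}$] for every $H\subseteq P$ and every normal subgroup $V$ of $H$, the transfer $A_H\to(A_V)^H$ is surjective.
\end{itemize}
If $f$ is integral on $W_H/[W_V,W_V]$ whenever $H/V$ is cyclic, then $f$ is integral on $P$.
\end{prop}

\begin{proof}
We first observe that $\Sigma(W_H,A)\subseteq A$ unless $H$ is cyclic. Indeed, let $g\in\Sigma(W_H,A)$. Then $V=\langle\bar g\rangle$ is central in $H$, and the class of $g$ in $A_V$ is fixed by $H$, so it is a transfer. The transfer from $H$ to a central subgroup $V$ is $h\mapsto h^{[H:V]}$. Thus $\bar g=h^{[H:V]}$ for some $h\in H$. If $\bar g\neq1$, the order of $h$ is $[H:V]\cdot|V|=|H|$.

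It follows by induction on $|H|$ that every $\varphi\in\Cl(W_H)$ vanishing on $A$ is good. For cyclic $H$ this is the hypothesis with $V=1$. Otherwise it results from Lemmas \ref{descent} and \ref{induction}. Constant functions are good as well, hence so is every element of $\Cl(P)$.

Write $f=\Det(u)\cdot t$ on $R(P)$ as in Prop.~\ref{criterion}. Suppose that $t_H$ is trivial on the linear characters of $H$, as it is for $H=P$, and let $V$ have index $p$ in $H$. By hypothesis $t$ is integral on $H/[V,V]$. By Thm.~\ref{OTW} b) it is given there by some $\Det(\zeta h)$. The linear characters show that $\zeta=1$ and $h\in[H,H]$, so that $t_H$ is trivial on $R(H/[V,V])$. Hence $t_V$ is trivial on the linear characters of $V$. By descending induction $t$ is trivial on all monomial characters of $P$.
\end{proof}

\section{Class field theory}\label{sec:cft}

In this section $F$ is a number field, $F(p)$ is its maximal pro-$p$ extension, and
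$$f\in\Hom(R(\Gal(F(p)/F)),\bc_p^\times).$$
Let $E/F$ be a Galois subextension with group $P$ of order $p^a$, and let $N$ be as before. For a finite extension $k$ of $F$ in $F(p)$, we denote by $\mathbf{A}(k)$ the assumption that $f$ is integral on $\Gal(F(p)/k)^\ab$.

Let $C_k$ be the id\`ele class group and $C_k^0$ its identity component, so that $C_k/C_k^0\simeq G_k^\ab$. We recall from \cite[Ch.~IX, X]{AT} that $C_k^0$ is divisible, that $H^1(\Gal(k'/k),C_{k'}^0)=0$ for finite Galois $k'/k$, and that, if $p$ is odd or $\sqrt{-1}\in k$, an element of $k$ which is a $p^r$-th power at almost all places is a $p^r$-th power.

\subsection{Verification of $\mathbf{(T)}$ and $\mathbf{(D)}$}

\begin{prop}\label{arithA}
Assume that $p$ is odd or $\sqrt{-1}\in F$, and that every place $v$ of $F$ which ramifies in $E$ satisfies $\mu_p\not\subset F_v$ or $\mu_{p^N}\subset F_v$. If $\mathbf{A}(k)$ holds for all $F\subseteq k\subseteq E$, then $f$ is integral on $P$.
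\end{prop}

\begin{proof}
Let $S$ be the set of $p$-adic places of $F$ which are unramified in $E$. Let $E'$ be the maximal abelian pro-$p$ extension of $E$ unramified above $S$. It suffices to check $\mathbf{(T)}$ for $W=\Gal(E'/F)$.

Let $k=E^H$. As $E/k$ is unramified above $S$, the group $A_H$ is the $p$-part of $C_k/C_k^0U_S$, where $U_S$ is the product of the local unit groups above $S$. The map $A\to A_H$ is induced by the norm. Let $p^r|H|\leq p^N$ and let $b$ be an id\`ele representing an element of $A_H[p^r]$. Since $C_k^0$ is divisible, we may assume that $b^{p^r}\in\alpha\,U_S$ with $\alpha\in k^\times$. Then $\alpha=\beta^{p^r}$ for some $\beta\in k^\times$. The components of $b/\beta$ are units above $S$ and $p^r$-th roots of unity elsewhere. Those above $S$ and those at infinity have trivial image in $A_H$.

Let $w|u|v$ be finite places of $E,k,F$ with $v\notin S$, and put $n=[E_w:k_u]$, a divisor of $|H|$. It remains to see that every $\zeta\in\mu_{p^r}(k_u)$ is the norm of a root of unity in $E_w$ of order dividing $p^rn$. If $\mu_p\not\subset F_v$ then $\mu_p\not\subset k_u$ and $\zeta=1$. If $\mu_{p^N}\subset F_v$ we take an $n$-th root of $\zeta$ in $F_v$. In the remaining case $v\nmid p$ is unramified in $E$, and the residue field of $u$ has order $q\equiv1$ modulo $p$ (modulo $4$ if $p=2$). The norm $\mu_{p^\infty}(E_w)\to\mu_{p^\infty}(k_u)$ is then surjective. The order of its kernel is the $p$-part of $(q^n-1)/(q-1)$, which is $n$.
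\end{proof}

\begin{prop}\label{arithB}
Assume that $f$ is integral on $\Gal(k''/k)$ whenever $F\subseteq k\subseteq k'\subseteq E$, with $k'/k$ cyclic, and $k''$ is the maximal abelian pro-$p$ extension of $k'$. Then $f$ is integral on $P$.
\end{prop}

\begin{proof}
Let $W$ be the Galois group over $F$ of the maximal abelian pro-$p$ extension of $E$. Then $A_H$ is the $p$-part of $C_k/C_k^0$ with $k=E^H$. For $k'=E^V$ the transfer is induced by the inclusion $C_k=C_{k'}^{H/V}\subseteq C_{k'}$. Condition $\mathbf{(D)}$ follows from $H^1(H/V,C_{k'}^0)=0$, and Prop.~\ref{propB} applies.
\end{proof}

\subsection{Abelian decomposition groups}
In this subsection all number fields contain $\sqrt{-1}$ if $p=2$. We begin with a variant of the Grunwald--Wang theorem.

\begin{lem}\label{characters}
Let $k$ be a number field, $e$ a power of $p$, and $S$ a finite set of finite places. Let $T$ be a set of places disjoint from $S$ which, for some $n$, contains almost all places of degree one above primes $\ell\equiv1\bmod p^n$. Then every character of $\prod_{u\in S}k_u^\times/k_u^{\times e}$ which is trivial on $\mu_{p^\infty}(k)$ comes from a character of $C_k/C_k^e$ unramified outside $S\cup T$.
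\end{lem}

\begin{proof}
An element in the kernel of
$$\prod_{u\in S}k_u^\times/k_u^{\times e}\longrightarrow C_k\Big/C_k^e\prod_{u\notin S\cup T}\co_{k_u}^\times$$
is the image of some $\alpha\in k^\times$ which is an $e$-th power at all places of $T$. By Chebotarev's theorem $\alpha$ is an $e$-th power in $k(\mu_{ep^n})$. Its class in $k^\times/k^{\times e}$ thus lies in $H^1(\Delta,\mu_e)$, where $\Delta=\Gal(k(\mu_{p^\infty})/k)$. As $\Delta$ is procyclic and acts non-trivially, $H^1(\Delta,\mu_{p^\infty})=0$. Hence $\alpha\in\mu_{p^\infty}(k)\,k^{\times e}$. So the given character is defined on a finite subgroup of the profinite group on the right, and it extends.
\end{proof}

Assume now that all decomposition groups of $E/F$ are abelian, and let $S$ be the set of ramified places. Fix $n\geq1$. A finite Galois $p$-extension $E_1/F$ containing $E$ is called \emph{admissible} if the places above $S$ split completely in $E_1/E$, and every other ramified place of $E_1/F$ lies above a prime $\ell\equiv1\bmod p^n$. An element of $\Gal(E_1/F)$ is called \emph{local} if it fixes a place above $S$.

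\begin{lem}\label{separate}
Every admissible $E_1$ lies in an admissible $E_2$, whose degree over $F$ is bounded in terms of $p$, $|S|$ and $[E_1:F]$ only, with the following property. Let $D\subseteq\Gal(E_2/F)$ be a decomposition group above $S$ and $1\neq g\in D$. Then there is a subgroup $U$ of $\Gal(E_2/F)$ such that
\begin{itemize}
\item[(i)] $U$ contains $Z(g)$ and has the same image as $D$ in $\Gal(E_1/F)$;
\item[(ii)] every local element of $g[U,U]$ is conjugate to $g$ in $U$.
\end{itemize}
\end{lem}

\begin{proof}
We apply Lemma \ref{characters} with $T$ consisting of places above primes $\ell\equiv1\bmod p^n$. Choose two such places $v_1,v_2\notin S$ of $F$, unramified in $E_1$, at which $\mu_{p^\infty}(F)$ consists of $p$-th powers. For $i=1,2$ the lemma gives a character of order $p$ which is ramified at $v_i$ and trivial at the other places of $S\cup\{v_1,v_2\}$. Adjoining the corresponding fields to $E_1$, we get an admissible $E_1'$ with group $\Gal(E_1/F)\times B$, where $B\simeq(\bz/p)^2$. The decomposition groups above $S$ lie in the first factor. The group $B$ is generated by inertia groups at $v_1$ and $v_2$, so it fixes $\mu_{p^\infty}(E_1')$.

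Let $H$ be a subgroup of a decomposition group of $E_1'/F$ above $S$, and let $k$ be its fixed field. Let $X_H$ be the product of the decomposition groups $H_u\subseteq H$ over the places $u$ of $k$ above $S$. By local reciprocity it is a quotient of $\prod_uk_u^\times/k_u^{\times e}$ with $e=[E_1:F]$. The group $B$ permutes the places $u$ freely. Hence a non-trivial element in the image of $\mu_{p^\infty}(k)\to X_H$ has at least $p^2>2$ non-trivial coordinates. For each $H$, and each character of $X_H$ trivial on this image, choose a global character as in Lemma \ref{characters}. Let $E_2$ be generated over $E_1'$ by the corresponding fields and their conjugates over $F$. It is admissible, and its degree is bounded as required.

Let $\tilde H=\Gal(E_2/k)$. As the places above $S$ split in $E_2/E_1'$, there is a natural map $X_H\to\tilde H^\ab$. By construction no element with exactly one or two non-trivial coordinates lies in its kernel. This means:
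\begin{itemize}
\item[$(*)$] if $h\neq1$ and $h'$ are elements of $\tilde H$ with the same image in $\tilde H^\ab$, fixing places $w$ and $w'$ above $S$, then $w'\in\tilde Hw$ and $h'$ is conjugate to $h$ in $\tilde H$.
\end{itemize}
Let $D$ be the stabilizer of $w$. Take $U=\tilde H$, where $H$ is the image of $D$. Then (ii) is $(*)$. If $z\in Z(g)$, then $g$ fixes both $w$ and $zw$. Apply $(*)$ with $h=h'=g$ to the group $H'$ generated by the image of $g$. We find $z\in\tilde H'D\subseteq U$, which proves (i).
\end{proof}

\begin{prop}\label{arithC}
Assume that $p$ is odd or $\sqrt{-1}\in F$, that the decomposition groups of $E/F$ are abelian, and that $\mathbf{A}(k)$ holds for all $k$. Then $f^p$ is integral on $P$.
\end{prop}

\begin{proof}
Applying Lemma \ref{separate} twice we obtain $E\subseteq E_1\subseteq E_2$, with groups $Q_1$ and $Q_2$ over $F$. We have $|Q_2|\leq p^c$ with $c$ independent of $n$, so we may assume that $n\geq(c+1)(c+2)/2$. We write $[g]_U$ for the characteristic function of the conjugacy class of $g$ in $U$. If $U'\subseteq U$ contains the centralizer of $g$ in $U$, then $\Ind[g]_{U'}=[g]_U$, and $[g]_{U'}$ satisfies the assumption of Lemma \ref{induction}.

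We claim that for any subgroup $U\subseteq Q_1$, a function $\varphi\in\Cl(U)$ vanishing on all local elements is good. Let $U_2\subseteq Q_2$ be the inverse image of $U$. It is enough to treat $[g]_{U_2}$, where the image of $g$ in $Q_1$ is not local. By (i) for $E_2/E_1$, the element $g$ commutes with no local element $\neq1$ of $Q_2$. So if $Z$ is its centralizer in $U_2$, the extension $E_2/E_2^Z$ is ramified only above primes $\ell\equiv1\bmod p^n$. By Prop.~\ref{arithA} over the base field $E_2^Z$, the function $f$ is integral on $Z$. Hence $[g]_Z$ is good, and so is $[g]_{U_2}$.

In particular $[g]_{Q_1}$ is good if $g\in Q_1$ is not local. Let $g\neq1$ be local, and let $U$ be given by Lemma \ref{separate} for $E_1/E$. The characteristic function of $g[U,U]$ is good, since it factors through $U^\ab$. By (ii) it agrees with $[g]_U$ on all local elements. So $[g]_U$ is good by the claim, and $[g]_{Q_1}$ is good by (i). As the constants are good too, every element of $\Cl(Q_1)$, hence of $\Cl(P)$, is good.

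By Prop.~\ref{criterion} we have $f=\Det(u)\cdot t$ on $R(P)$. Lemma \ref{roots} with $A=1$ shows that $t^p=1$.
\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Represent $x$ by $f\in\Hom(R(G_K),\bc_p^\times)$. In all three cases $f$ is integral over $\bz_p$ on the abelian subquotients of $G$. Let $\co$, $C\times P\subseteq G$ and $\psi$ be as in Lemma \ref{elementary}. Put $F=L^{C\times P}$ and $E=L^C$, so that $\Gal(E/F)=P$, and view $\psi$ as a character of $G_F$. Define
$$f^\psi(\rho):=f_{G_F}(\psi\rho),\qquad\rho\in R(\Gal(F(p)/F)).$$
By Lemma \ref{elementary}, applied to $f$ in a) and c) and to $f^p$ in b), we must show that $f^\psi$, respectively $(f^\psi)^p$, is integral over $\co$ on $P$.

Let $k''/k$ be a Galois extension with group $Q$, where $F\subseteq k\subseteq k''\subset F(p)$ are number fields. Then $k''L^P/k$ has group $C\times Q$. Applying the ring homomorphism $\bz_p[C\times Q]\to\co[Q]$ defined by $\psi$, we see that
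\begin{equation}\label{twist}
x_{k''L^P/k}=0\quad\Longrightarrow\quad f^\psi\text{ is integral on }Q.
\end{equation}

In case a), (\ref{twist}) gives $\mathbf{A}(k)$ for all $k\subseteq E$. If a place of $F$ ramifies in $E$, the corresponding ramification index of $L/K$ is divisible by $p$. So (\ref{local}) implies the local hypothesis of Prop.~\ref{arithA}, and $f^\psi$ is integral on $P$.

In case b), (\ref{twist}) gives $\mathbf{A}(k)$ for all $k$. The decomposition groups of $E/F$ are isomorphic to $p$-subgroups of decomposition groups of $L/K$, so they are abelian. We conclude by Prop.~\ref{arithC}.

In case c), let $k\subseteq k'\subseteq k''$ with $k'\subseteq E$ cyclic over $k$ and $k''$ abelian over $k'$. Then $k''L^P$ is abelian over $k'$. So (\ref{twist}) gives the hypothesis of Prop.~\ref{arithB}.
\end{proof}

It remains to show that, for general compatible families, the abelian case does not imply the vanishing of every $x_{L/K}$.

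\begin{prop}\label{sharp}
Let $p$ be odd. There are a compatible family $x$ over $\bq$ and a Galois $p$-extension $L/\bq$ with abelian decomposition groups such that $x_{F'/F}=0$ for all abelian $F'/F$, but $x_{L/\bq}\neq0$.
\end{prop}

\begin{proof}
Let $k\not\subset\bq(\mu_{p^2})$ be cyclic of degree $p$ over $\bq$, and let $\ell$ be a prime split in $k$ such that $p$ divides $\ell-1$ exactly once. By Lemma \ref{characters} there is a character $\chi$ of $G_k$ of order $p$ which is ramified at exactly one place above $\ell$, trivial at the places ramified over $\bq$, and unramified at the inert places. Let $L$ be the field cut out by $\rho_0=\Ind_{G_k}^{G_\bq}\chi$. Each decomposition group of $L/\bq$ is cyclic or contained in the abelian group $\Gal(L/k)$. The representation $\rho_0$ is irreducible, and $\det\rho_0$ is ramified at $\ell$.

Let $\Pi$ be a Sylow pro-$p$ subgroup of $G_\bq$ containing one of a decomposition group at $\ell$, and let $b$ generate the inertia subgroup of the latter. The tame relation gives $b^p\in[\Pi,\Pi]$. Let $x$ be the family represented by
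$$f(\rho):=\det\bigl(b\mid\rho^{[\Pi,\Pi]}\bigr).$$
The same formula makes sense for representations of $\Pi$. Let $\theta$ be a linear character of an open subgroup $V\subseteq\Pi$. If $V=\Pi$, the formula gives $\theta(b)$. If $V\neq\Pi$, the linear constituents of $\Ind_V^\Pi\theta$ form the empty set or a coset of a non-trivial $p$-group of characters. As $p$ is odd their product is a $p$-th power, so the formula gives $1$. By Mackey's formula, for $U$ open in $G_\bq$, the restriction of $f_U$ to linear characters is evaluation at an element of $U$. Hence $x$ vanishes on all abelian extensions.

Suppose that $x_{L/\bq}=0$. By Thm.~\ref{OTW} b) we have $f=\Det(\zeta g)$ on $R(\Gal(L/\bq))$. The linear characters show that $\zeta=1$ and that $g\equiv b$ modulo commutators. Thus $f(\rho_0)=\det\rho_0(b)\neq1$. But $\Pi$ surjects onto $\Gal(L/\bq)$, so $\rho_0^{[\Pi,\Pi]}=0$ and $f(\rho_0)=1$, a contradiction.
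\end{proof}

\end{document}
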